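# A short proof of Neel's theorem on the Dirichlet problem at infinity for Cartan–Hadamard surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neel proved, using Brownian motion, that the Dirichlet problem at infinity is solvable on every Cartan–Hadamard surface with $K\le -(1+\varepsilon)/(r^2\log r)$ outside a compact set. We give a one-page proof. In a conformal disc model, the Cauchy–Schwarz inequality shows that the polar angle extends continuously to the boundary circle, and the solution is then a Poisson integral. We also give a second short proof that does not use uniformization.

## 1. Introduction

Let $M$ be a Cartan–Hadamard surface, that is, a complete, simply connected, smooth Riemannian surface with curvature $K\le 0$. Let $(r,\theta)$ be polar coordinates about a point $p$, with $\theta\in S^1=\mathbb R/2\pi\mathbb Z$. The metric is $dr^2+J(r,\theta)^2d\theta^2$, where

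$$J_{rr}=-KJ,\qquad J(0,\theta)=0,\qquad J_r(0,\theta)=1 .$$

The *Dirichlet problem at infinity is solvable* if, for every continuous $g:S^1\to\mathbb R$, there is a unique harmonic function $u$ on $M$ such that $u(x_n)\to g(\theta_0)$ whenever $r(x_n)\to\infty$ and $\theta(x_n)\to\theta_0$.

**Theorem (Neel [11]).** *Suppose that, for some $\varepsilon>0$ and $R>1$,*

$$K\le-\frac{1+\varepsilon}{r^2\log r}\qquad\text{for } r>R. \tag{1}$$

*Then the Dirichlet problem at infinity is solvable on $M$.*

Taking $R>1$ loses nothing, since $R$ may be increased. No symmetry and no lower curvature bound are assumed.

### Previous results

Milnor [10] found condition (1) as a criterion for conformal hyperbolicity. It is sharp: the theorem fails for $\varepsilon=0$. The rotationally symmetric case of the theorem is due to Choi [2] and March [9]. Without symmetry, Hsu and Kendall [8] proved solvability when $K\le -c/r^2$ for large $r$, and Neel [11] proved it under (1).

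Neel [12] later streamlined his argument and weakened the hypothesis to

$$\int_{\{r>1\}}|\nabla\theta|^2\,dA=\int_0^{2\pi}\!\!\int_1^\infty\frac{dr\,d\theta}{J}<\infty . \tag{2}$$

That is the simplest complete earlier proof I know. Including the parts it imports from [11], it has four components:

1. a probabilistic criterion for solvability, together with the transience of Brownian motion;
2. the construction, using uniformization, of a radial segment of capacity one in a sector, and the computation of the energy of its equilibrium potential;
3. an estimate, by Itô's formula, of the angular displacement of Brownian motion started from the equilibrium measure;
4. a "corralling" argument that passes from these special starting points to arbitrary ones.

Cortissoz and Urquijo [3] propose a short proof by an explicit barrier. In the arXiv version of their paper, the two-dimensional computation omits a term of the Laplacian, and the barrier need not be superharmonic. The appendix gives an example.

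### What is new

The theorem is Neel's; the contribution here is the proofs. Sections 2 and 3 give a complete proof that uses none of the four components above. Its one geometric idea is this: *the geodesic from $p$ to a point $x$ crosses every curve separating $x$ from $p$, so the value $\theta(x)$ is attained on every such curve.*

Besides the maximum principle and the conformal invariance of harmonicity and energy, the proof uses two classical facts.

- **Uniformization**, which [11] and [12] also use: a noncompact, simply connected Riemannian surface is conformally diffeomorphic to $\mathbb C$ or to the unit disc $\mathbb D$.
- **The Poisson integral:** a continuous function on $\partial\mathbb D$ has a continuous extension to $\overline{\mathbb D}$ that is harmonic in $\mathbb D$.

Section 3 uses only (2) and the existence of global polar coordinates. It therefore also proves the stronger criterion of [12], on any surface with a pole and with no sign condition on $K$.

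Section 4 is an alternative to Section 3. It avoids uniformization, whose use is named as a drawback in the arXiv version of [11].

### Sources of the ideas

The importance of the integral (2) is Neel's observation. The comparison in Section 2 is essentially Milnor's, and is reproved here. The estimate in Section 3 is the classical length–area method, familiar from the Courant–Lebesgue lemma [4] and from Wolff's lemma in conformal mapping [13]. That (2) implies hyperbolicity is a case of Doyle's criterion [5]. In [12], a continuous map from the conformal boundary to the circle at infinity is deduced *from* solvability. We construct that map directly and deduce solvability from it.

Section 4 solves the problem on large balls and compares energies with the radial extension of $g$, as in the method of Cheng [1]. Its use of two rays is a deterministic counterpart of Neel's corralling.

## 2. Preliminaries

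Uniqueness is immediate. Since $S^1$ is compact, the difference of two solutions tends to $0$ as $r\to\infty$, so it vanishes by the maximum principle. For existence, it suffices to find a harmonic function $u$ with

$$\sup_\theta|u(r,\theta)-g(\theta)|\to0\qquad\text{as } r\to\infty. \tag{3}$$

The curvature enters only through the following lemma. Put $k(r)=\min_\theta(-K(r,\theta))\ge0$, and let $j$ solve $j''=kj$ with $j(0)=0$ and $j'(0)=1$. Then $j$ and $j'$ are positive for $r>0$.

**Lemma.** *Assume (1). Then $J/j$ is nondecreasing in $r$, $J\ge j$, and $\int_1^\infty dr/j<\infty$. In particular, (2) holds.*

*Proof.* The function $J_rj-Jj'$ vanishes at $r=0$ and has $r$-derivative $(-K-k)Jj\ge0$. So $J/j$ is nondecreasing. Its limit at $r=0$ is $1$, so $J\ge j$.

Let $h=r(\log r)^a$ with $a=1+\varepsilon/2$. By (1), there is $r_0>R$ such that

$$\frac{h''}{h}=\frac{a}{r^2\log r}\Big(1+\frac{a-1}{\log r}\Big)\le k\qquad\text{for } r\ge r_0 .$$

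Choose $c>0$ so small that $w=j-ch$ and $w'$ are positive at $r_0$. Since $w''\ge kw$, the function $w$ is convex and increasing for as long as it is positive. Hence it stays positive. So $1/j\le 1/(ch)$ on $[r_0,\infty)$, and $1/h$ is integrable there because $a>1$.

Finally, $|\nabla\theta|=1/J$ and $dA=J\,dr\,d\theta$, which gives (2). ∎

## 3. Proof of the theorem

Identify $M$ conformally with $\Omega=\mathbb C$ or $\Omega=\mathbb D$, so that $p=0$. This preserves harmonic functions and Dirichlet integrals. In this section, gradients, arc length and area are Euclidean, while "geodesic" still refers to the metric of $M$.

The map $\theta:\Omega\setminus\{0\}\to S^1$ is smooth, and $\{r\le1,\ |z|\ge 1/2\}$ is a compact subset of its domain. So (2) gives

$$E:=\int_{\Omega\cap\{|z|>1/2\}}|\nabla\theta|^2\,dx\,dy<\infty .$$

For a connected set $A\subset\Omega\setminus\{0\}$, the image $\theta(A)$ is an arc of $S^1$, possibly a point or the whole circle. Let $\ell(A)$ be its length. If $C\subset\Omega\setminus\{0\}$ is a Euclidean circle or circular arc of radius $t$, then $\ell(C)\le\int_C|\nabla\theta|\,ds$. By the Cauchy–Schwarz inequality,

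$$\frac{\ell(C)^2}{2\pi t}\le\int_C|\nabla\theta|^2\,ds . \tag{4}$$

**Step 1: $\Omega$ is the disc.** Suppose that $\Omega=\mathbb C$. Every geodesic ray from $0$ leaves every compact set, so it meets each circle $C=\{|z|=t\}$. Hence $\ell(C)=2\pi$. Integrating (4) over $t>1/2$ gives $E=\infty$, a contradiction.

**Step 2: $\theta$ extends continuously to $\partial\mathbb D$.** Fix $\zeta\in\partial\mathbb D$. For $0<\delta<t<1/2$, put

$$U_\delta=\{z\in\mathbb D:|z-\zeta|<\delta\},\qquad C_t=\{z\in\mathbb D:|z-\zeta|=t\}.$$

The geodesic from $0$ to any point of $U_\delta$ must cross the arc $C_t$, and $\theta$ is constant along that geodesic. Therefore

$$\theta(U_\delta)\subset\theta(C_t),\qquad\text{and so}\qquad \ell(U_\delta)\le\ell(C_t).$$

The arcs $C_t$ lie in $\{|z|>1/2\}$. Applying (4) to them and integrating over $\delta<t<1/2$ gives

$$\ell(U_\delta)^2\,\log\frac1{2\delta}\le 2\pi E .$$

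Thus the oscillation of $\theta$ on $U_\delta$ tends to $0$ with $\delta$, uniformly in $\zeta$. So $\theta$ extends continuously to $\overline{\mathbb D}\setminus\{0\}$.

**Step 3: the solution.** Given a continuous $g:S^1\to\mathbb R$, let $u$ be the Poisson integral of the continuous function $g\circ\theta|_{\partial\mathbb D}$. Then $u$ is harmonic on $M$. The function $u-g\circ\theta$ is continuous on $\{1/2\le|z|\le1\}$ and vanishes on $\partial\mathbb D$, so it tends to $0$ uniformly as $|z|\to1$. Since $r$ is bounded on compact subsets of $\mathbb D$, $r\to\infty$ forces $|z|\to1$. This proves (3), and hence the theorem. ∎

## 4. A second proof, without uniformization

This proof uses Section 2, the maximum principle, and two standard facts of linear elliptic theory [6].

- Smooth data on the boundary of a ball $B_n=\{r\le n\}$ have a harmonic extension that is smooth up to the boundary. It has the least Dirichlet integral among all smooth extensions.
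- A uniformly bounded sequence of harmonic functions has a subsequence converging locally uniformly to a harmonic function.

Put $\varphi(r)=\int_r^\infty ds/j(s)$. By the Lemma, $\varphi$ is finite and positive, tends to $0$ at infinity, and is superharmonic on $M\setminus\{p\}$:

$$\Delta\varphi=\frac1J\,\partial_r(J\varphi')=-\frac1J\,\partial_r\Big(\frac Jj\Big)\le0 .$$

**Step 1: approximate solutions.** Suppose first that $g$ is smooth. After scaling, $|g|\le1$ and $|g'|\le1$. Choose a smooth function $G$ on $M$ that equals $g(\theta)$ for $r\ge1$. By (2), $D:=\int_M|\nabla G|^2\,dA$ is finite.

Let $u_n$ be harmonic in $B_n$ with $u_n(n,\theta)=g(\theta)$. Then

$$|u_n|\le1,\qquad \int_{B_n}|\nabla u_n|^2\,dA\le D .$$

A diagonal subsequence converges locally uniformly to a harmonic function $u$ on $M$.

**Step 2: good rays.** Fix $\delta\in(0,1)$, and choose $\rho\ge1$ with $2\pi D\varphi(\rho)<\delta^4$. For $n>\rho$, the Cauchy–Schwarz inequality gives

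$$\int_0^{2\pi}\!\!\int_\rho^n|\partial_ru_n|\,dr\,d\theta\le\Big(\int_{B_n}|\nabla u_n|^2\,dA\Big)^{1/2}\Big(\int_0^{2\pi}\!\!\int_\rho^n\frac{dr\,d\theta}{J}\Big)^{1/2}<\delta^2 .$$

So every interval of angles of length $\delta$ contains an angle $\alpha$ with $\int_\rho^n|\partial_ru_n(r,\alpha)|\,dr<\delta$. Call such an angle *good* for $u_n$. Since $u_n(n,\alpha)=g(\alpha)$, a good angle satisfies

$$|u_n(r,\alpha)-g(\alpha)|<\delta\qquad\text{for }\rho\le r\le n . \tag{5}$$

**Step 3: the region between two good rays.** Given $\theta_0$ and $n>\rho$, choose good angles $\alpha\in(\theta_0-\delta,\theta_0)$ and $\beta\in(\theta_0,\theta_0+\delta)$. Let $Q=\{\rho\le r\le n,\ \alpha\le\theta\le\beta\}$. On $\partial Q$ we have

$$|u_n-g(\theta_0)|\le2\delta+2\,\frac{\varphi(r)}{\varphi(\rho)} . \tag{6}$$

Indeed, the left side is at most $2\delta$ on the two radial sides, by (5) and $|g'|\le1$. It is at most $\delta$ on $r=n$, and at most $2$ on $r=\rho$.

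The right side of (6) is superharmonic. By the maximum principle, applied to $\pm(u_n-g(\theta_0))$, inequality (6) holds throughout $Q$, and in particular on the ray $\theta=\theta_0$. The radius $\rho$ depends on neither $n$ nor $\theta_0$, so in the limit

$$\sup_{\theta_0}|u(r,\theta_0)-g(\theta_0)|\le2\delta+2\,\frac{\varphi(r)}{\varphi(\rho)}\qquad\text{for } r\ge\rho .$$

Letting $r\to\infty$ and then $\delta\to0$ proves (3) for smooth $g$.

**Step 4: continuous data.** Approximate a continuous $g$ uniformly by smooth functions $g_i$, with solutions $v_i$. The maximum principle gives $\sup|v_i-v_m|\le\sup|g_i-g_m|$. So the $v_i$ converge uniformly to a harmonic function, which satisfies (3). ∎

## Appendix. The barrier proposed in [3]

This appendix concerns only the comparison with earlier work. The Laplacian of $dr^2+J^2d\theta^2$ (see, for example, [7] for the general coordinate formula) is

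$$\Delta=\partial_r^2+\frac{J_r}{J}\,\partial_r+\frac1{J^2}\,\partial_\theta^2-\frac{J_\theta}{J^3}\,\partial_\theta .$$

Section 3.3 of [3] omits the last term. It concludes that

$$b=-\exp\Big(-\int_r^\infty\frac{ds}{f(s)}\Big)\cos(\theta-\theta_0)$$

is superharmonic for $|\theta-\theta_0|<\pi/2$ and large $r$, whenever $f>0$, $0\le f'/f\le J_r/J$ for large $r$, and $\int^\infty ds/f<\infty$.

Curvature bounds do not control the omitted term. Let $\eta$ be smooth and supported in $(0,1)$, with $\eta(1/2)=1$, and put

$$J=\sinh r+c\sum_{m\ge1}\eta(r-m)\sin(100^m\theta).$$

For small $c>0$ this defines a Cartan–Hadamard surface with $K\le-1/2$. Since $J_r/J\to1$ uniformly, $f=r^2$ is admissible. The first three terms of $\Delta b$ are bounded for large $r$. At $r=m+1/2$ the fourth equals

$$-c\,100^m\,J^{-3}\,e^{-1/r}\cos(100^m\theta)\sin(\theta-\theta_0).$$

Here $J^3$ is comparable to $e^{3m}$, and $e^3<100$. So $\Delta b$ is unbounded above in every truncated sector.

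The two-dimensional theorem stated in [3] is nevertheless true. Its hypotheses imply (2), so it follows from Section 3.
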